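\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Steady curved flames with arbitrary gas expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

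\begin{document}

\begin{abstract}
We study the hydrodynamic model of a premixed flame in a plane channel. Two incompressible inviscid gases are separated by a front whose burning rate depends on its curvature or on its stretch. For every density ratio $\theta>1$ we construct smooth steady curved flames, with no approximation of the vorticity that they generate. Apart from one value of $\theta$ for each law, such flames exist in every sufficiently wide channel. For $\theta$ close to $1$ they exist in every channel wider than the cutoff of the Darrieus--Landau instability. We determine the direction of the bifurcation from the planar flame exactly; for Markstein's curvature law it is subcritical when $\theta>\theta_*\approx3.62$. Finally, the global continuum either reaches all widths above the cutoff or degenerates on the front itself.
\end{abstract}

\maketitle

\section{Introduction}

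A premixed flame is usually much thinner than the vessel in which it burns, and it moves much more slowly than sound. It is therefore modeled as an interface between two incompressible gases, across which the density drops by a factor $\theta>1$. Darrieus in 1938 and Landau \cite{La44} found that this expansion destabilizes a planar front at all wavelengths if the burning rate is constant. Markstein \cite{Ma51} let the burning rate depend on the curvature of the front, which stabilizes all wavelengths below a cutoff $L_c$. Asymptotic studies of the inner structure of the flame \cite{PC82,MM82} later led to a law in which stretch takes the place of curvature. In channels that admit unstable modes, flames are seen to settle into curved shapes that travel faster than the planar flame. A heuristic explanation goes back to Zel'dovich \cite{Ze66}. The question addressed here is whether the hydrodynamic model really has such steady solutions.

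Most analytical work concerns weak expansion. For $\theta\to1$ Sivashinsky \cite{Si77} derived a scalar equation for the front. Its steady pole solutions were described in \cite{TFH85} and their stability was studied in \cite{VM00}. Higher order corrections in $\theta-1$ are obtained in \cite{SC87,KL02}. Other reductions neglect the vorticity of the burnt gas \cite{Fr90} or assume that the nonlinearity is weak \cite{By98}. Traveling waves for purely geometric front models have been constructed by local bifurcation in \cite{AAA25}.

In common mixtures, however, $\theta$ lies between $5$ and $8$, and the vorticity cannot be neglected. It is created at the front, it is as singular as the derivative of the velocity there, and it persists to downstream infinity. Kazakov \cite{Ka05} derived integro-differential equations on the front for general $\theta$. Steady flames have been computed from these equations in \cite{KK17}, under the assumption that the burnt gas does not stagnate, and by time-dependent simulation in \cite{RM06,CM11}. We know of no published existence proof for the full model with either burning law, for any value of $\theta$.

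In this paper we give such a proof for all $\theta>1$ and for both laws. Theorem~\ref{T:1} provides a curve of flames bifurcating at $L_c$, together with an explicit formula for its direction. As a consequence, wide channels carry many curved flames. Moreover, for the curvature law and realistic $\theta$, curved flames exist in channels that are narrower than the cutoff. Theorem~\ref{T:2} continues the curve globally and shows that a degeneration, if one occurs, must be visible on the front. In particular, stagnation cannot first appear inside the burnt gas. Theorem~\ref{T:3} covers all widths above the cutoff when the expansion is weak.

We use the pressure and the flow angle as unknowns and the stream function as a coordinate, as is customary for transonic shocks, cf., e.g., \cite{Ch05}. The divergence form equation for the angle also underlies the rigidity theorem in \cite{HN19}. Two further devices come from the theory of capillary-gravity water waves, see \cite{EKLM} and the references therein: the wavelength serves as bifurcation parameter in a weak streamline formulation, and the boundary condition of highest order is inverted to gain compactness. The step specific to flames is a change of the unknowns in the fresh gas that absorbs the jump conditions. It preserves orientation for every $\theta$, so that the two phases together satisfy a single uniformly elliptic first order system with bounded coefficients. Meyers' argument \cite{Me63} then yields a compact fixed point equation in a space of continuous functions.

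Section~\ref{S:2} contains the formulations of the problem and the main results. The fixed point equation is derived in Section~\ref{S:3}. In Section~\ref{S:4} we construct the local curve and compute its direction. Section~\ref{S:5} is devoted to the a priori bounds and to the global results.

\section{Formulations of the problem and the main results}\label{S:2}

We work in the frame of the flame and neglect gravity. The units are such that the planar flame has speed $1$ and the densities of the fresh and the burnt gas are $\rho_-=1$ and $\rho_+=1/\theta$. The front $\Gamma$ is a smooth embedded curve, periodic in $x$, which separates the fresh gas $\Omega_-$ (below) from the burnt gas $\Omega_+$ (above). Its unit tangent is $\be=(\cos\alpha,\sin\alpha)$, and the normal $\bn=(-\sin\alpha,\cos\alpha)$ points into $\Omega_+$. Subscripts $\pm$ indicate the phase or the corresponding trace. The velocity $\bu=(u,v)$ and the pressure $P$ satisfy
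\begin{equation}\label{Euler}
\left\{
\begin{array}{ll}
\rho(\bu\cdot\nabla)\bu+\nabla P=0,\quad \dv\bu=0&\text{in $\Omega_\pm$},\\[.5ex]
\bu_-\cdot\bn=\theta^{-1}\bu_+\cdot\bn=:m,\quad \bu_-\cdot\be=\bu_+\cdot\be=:t&\text{on $\Gamma$},\\[.5ex]
P_+-P_-=-(\theta-1)m^2&\text{on $\Gamma$},\\[.5ex]
\bu\to(0,V)&\text{as $y\to-\infty$},\\[.5ex]
\bu\to(0,U(x))&\text{as $y\to+\infty$}.
\end{array}
\right.
\end{equation}
The flame speed $V$ and the exhaust profile $U$ are unknown. The system is closed by the curvature law or by the stretch law,
\begin{equation}\label{Law}
{\rm (C)}\quad m=1-\ell\,\p_\be\alpha,\qquad\qquad {\rm (S)}\quad m=1-\ell\,\p_\be t,
\end{equation}
where $\p_\be$ is the derivative with respect to arc length and $\ell>0$ is the Markstein length. Unless stated otherwise, all assertions hold for both laws.

A \emph{flame of period $L$} is a solution to \eqref{Euler}--\eqref{Law} which is $L$-periodic in $x$, symmetric about $x=0$, smooth up to $\Gamma$ from both sides, and satisfies $m>0$ and $\inf v>0$. The period need not be minimal. By symmetry $u$ vanishes on $x=0$ and on $x=L/2$, so that we obtain a flame in a channel of width $L/2$ with slip walls. We call the flame \emph{curved} if $\Gamma$ is not a straight line. Let
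\begin{equation}\label{cutoff}
c:=\frac{\theta-1}{2\theta}\in\Big(0,\frac12\Big),\qquad
\lambda_*:=\begin{cases}1/c&\text{for (C)},\\ (1+c)/c&\text{for (S)},\end{cases}\qquad L_c:=2\pi\ell\lambda_*.
\end{equation}
The number $L_c$ is the classical cutoff wavelength, cf. \cite{Ma51,CM11}.\medskip

\noindent{\bf The streamline formulation.}
We first explain the meaning of the new variables. Rescale lengths and velocities so that the period is $2\pi$ and the inflow speed is $1$. Let $p$ be the mass stream function, $\nabla p=\rho(v,-u)$. Write the front as $y=Y(p)$ and put $s:=y-Y(p)$. The unknowns are the functions $\tau$ and $\delta$ in
\begin{equation}\label{phys}
P=-\tfrac12e^{2\tau},\qquad \rho\bu=j(\sin\delta,\cos\delta),
\end{equation}
together with $\xi:=\alpha$ for (C) and $\xi:=t$ for (S). Bernoulli's law takes the form $\rho|\bu|^2+2P=-b(p)$.

Now let $\T:=\R/2\pi\mathbb Z$, $\Sigma:=\T\times\R$, and $\Sigma_\pm:=\{(p,s)\in\Sigma:\pm s>0\}$. The mean value over $\T$ is denoted by $\langle\,\cdot\,\rangle$. Let $\X$ be the Banach space, with the supremum norm, of all $z=(G,\xi)$, $G=(\tau,\delta)$, such that
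\begin{itemize}
\item $G$ is continuous up to the boundary in $\Sigma_-$ and in $\Sigma_+$, and $\xi\in{\rm C}(\T)$;
\item $\tau$ is even in $p$, while $\delta$ and $\xi$ are odd;
\item uniformly in $p$, $G$ tends to $0$ as $s\to-\infty$ and to a constant $(\tau_\infty,0)$ as $s\to+\infty$.
\end{itemize}
Given $z\in\X$, we define functions on $\T$ by
\begin{equation}\label{front}
\begin{gathered}
\beta:=\delta_-+\xi\ \text{ for (C)},\qquad \beta:=\arcsin(\xi e^{-\tau_-})\ \text{ for (S)},\qquad \alpha:=\beta-\delta_-,\\
m:=e^{\tau_-}\cos\beta,\qquad t:=e^{\tau_-}\sin\beta,\qquad Y':=\frac{\sin\alpha}{m},
\end{gathered}
\end{equation}
and we set $\mu:=\langle1/m\rangle^{-1}$. Furthermore, let $b:=0$ in $\Sigma_-$ and $b:=(\theta-1)(m^2+t^2/\theta)$ in $\Sigma_+$, and
\begin{equation}\label{bulk}
\sigma:=1-be^{-2\tau},\quad j:=\sqrt{\rho\sigma}\,e^\tau,\quad
J:=\begin{pmatrix}j\cos\delta&-j\sin\delta\\-Y'j\cos\delta&1+Y'j\sin\delta\end{pmatrix},\quad
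A:=\frac{\sigma JJ^\top}{\det J}.
\end{equation}
These expressions make sense on the bounded open sets
\[
\cO_\nu:=\Big\{z\in\X:\ \|\beta\|_\infty<\frac\pi2-\nu,\ \|\delta\|_\infty<\frac\pi2-\nu,\ \|\tau\|_\infty<\frac1\nu,\ \inf\sigma>\nu\Big\},\qquad 0<\nu<1.
\]
For (S) the first condition means $|\xi|<e^{\tau_-}\cos\nu$. On each $\cO_\nu$ the matrix $A$ is uniformly bounded and uniformly positive definite. With $R$ the rotation by $\pi/2$ and $\nabla=(\p_p,\p_s)$, the streamline formulation reads
\begin{equation}\label{Red}
\left\{
\begin{array}{ll}
R\nabla\tau=A\nabla\delta&\text{in $\Sigma_\pm$},\\[.5ex]
\tau_+=\tau_-+a(\beta),\quad \delta_+=\delta_--\chi(\beta)&\text{on $s=0$},\\[.5ex]
\xi'=\lambda(\mu/m-1)&\text{on $\T$}.
\end{array}
\right.
\end{equation}
Here $a$ and $\chi$ are the smooth $\pi$-periodic functions
\[
a(\beta):=\frac12\log\big(1+2(\theta-1)\cos^2\beta\big),\qquad
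\chi(\beta):=\arctan\frac{(\theta-1)\sin\beta\cos\beta}{\theta\cos^2\beta+\sin^2\beta}.
\]
For $|\beta|<\pi/2$ we have $\beta-\chi(\beta)=\arctan(\theta^{-1}\tan\beta)$ and $\beta a'(\beta)\le0$. Moreover,
\begin{equation}\label{chi}
1-\chi'(\beta)=\frac{\theta}{\theta^2\cos^2\beta+\sin^2\beta}\in[1/\theta,\theta],\qquad\beta\in\R.
\end{equation}

A \emph{solution} to \eqref{Red} is a pair $(\lambda,z)$ with $\lambda>0$ and $z\in\bigcup_\nu\cO_\nu$ such that $z$ is smooth up to $s=0$ from both sides, $\nabla G\in L_2(\Sigma_\pm)$, and \eqref{Red} holds. The planar flame is the solution $z_0$ with $\xi=0$, $G=0$ in $\Sigma_-$, and $G=(a(0),0)$ in $\Sigma_+$.

\begin{prop}\label{P:1}
Every solution $(\lambda,z)$ to \eqref{Red} defines a flame with speed $V=1/\mu$ and period
\begin{equation}\label{period}
L=2\pi\ell\lambda\mu\quad\text{for {\rm (C)}},\qquad L=2\pi\ell\lambda\quad\text{for {\rm (S)}}.
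\end{equation}
One period of its front has length $VL$. In particular, $V>1$ if the flame is curved.
\end{prop}

The proof is given at the end of this section. We show in Lemma~\ref{L:flat} that the flame is curved whenever $z\ne z_0$.\medskip

\noindent{\bf Local bifurcation.}
The direction of the bifurcation is governed by the number
\begin{equation}\label{Lambda}
\Lambda:=\begin{cases}
\dfrac{9-54c^2-54c^3+12c^4+48c^5+68c^6-24c^7-32c^8}{72c^2}&\text{for (C)},\\[2.5ex]
\dfrac{9+18c-27c^2-81c^3-27c^4+18c^5-4c^6-8c^7-24c^8}{72c^2(1+c)^2}&\text{for (S)}.
\end{cases}
\end{equation}

\begin{thm}\label{T:1}
Let $\theta>1$ and $\ell>0$. There is a smooth curve $(\lambda(\e),z(\e))$, $|\e|<\e_0$, of solutions to \eqref{Red}, equal to $(\lambda_*,z_0)$ at $\e=0$, with the following properties.
\begin{itemize}
\item[(i)] The front is the graph $y=\frac{L}{2\pi}\eta(\frac{2\pi x}{L})$, where $\eta(x)=-\e\cos x+O(\e^2)$ in every ${\rm C}^k(\T)$.
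\item[(ii)] The period and the speed are even functions of $\e$, and
\[
L(\e)=L_c\big(1+\Lambda\e^2+O(\e^4)\big),\qquad V(\e)=1+\e^2/4+O(\e^4).
\]
\item[(iii)] There is $\theta_*>1$ such that $\Lambda>0$ for $\theta<\theta_*$ and $\Lambda<0$ for $\theta>\theta_*$. Numerically, $\theta_*\approx3.62$ for {\rm (C)} and $\theta_*\approx183$ for {\rm (S)}.
\item[(iv)] If $\theta\ne\theta_*$, there is $L_0>0$ such that every $L\ge L_0$ is the period of at least $L/L_0$ curved flames with pairwise different minimal periods.
\end{itemize}
\end{thm}

\noindent{\bf Global bifurcation.}
Let $\cS\subset\R\times\X$ consist of the solutions with $z\neq z_0$ and of the points $(n\lambda_*,z_0)$, $n\ge1$. Let $\cC$ be the connected component of $(\lambda_*,z_0)$ in $\cS$. To each flame we assign the positive number
\[
d:=\frac1V\min_\Gamma\min\{m,\ \rho_-v_-,\ \rho_+v_+\}.
\]
It is small only if, somewhere on the front, the burning rate or the axial mass flux is small compared with the flame speed.

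\begin{thm}\label{T:2}
For all $\theta>1$ and $\ell>0$ one of the following alternatives holds.
\begin{itemize}
\item[(i)] For every $L>L_c$ the set $\cC$ contains a curved flame whose period \eqref{period} equals $L$.
\item[(ii)] The period is bounded on $\cC$ and $\inf_\cC d=0$.
\end{itemize}
\end{thm}

\begin{thm}\label{T:3}
There is $\theta_0>1$ such that, for $1<\theta\le\theta_0$ and $\ell>0$, every $L>L_c$ is the period of a curved flame.
\end{thm}

\begin{rem}
\begin{itemize}
\item[(a)] As $\theta\to1$, the slope $1/(4\Lambda)$ of $V$ as a function of $L/L_c$ is asymptotic to $2c^2$. This is the value given by the one-pole solution of Sivashinsky's equation \cite{TFH85,VM00}. That equation does not show the change of direction at $\theta_*$.
\item[(b)] The vorticity of the burnt gas is of exact order $\e$ along the local curve, cf. \eqref{F}. Away from the bifurcation point the fronts in $\cC$ are not required to be graphs.
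\item[(c)] We do not decide which alternative in Theorem~\ref{T:2} occurs for a general $\theta$, nor whether Theorem~\ref{T:1}~(iv) holds for $\theta=\theta_*$. The stability of the flames is not studied here.
\end{itemize}
\end{rem}

\begin{proof}[Proof of Proposition~\ref{P:1}]
By $\eqref{Red}_2$ we have $e^{2\tau_+}=e^{2\tau_-}+2(\theta-1)m^2$, and therefore $j_+^2=m^2+t^2/\theta^2$. Since also $\delta_++\alpha=\arctan(t/(\theta m))$, it follows that
\begin{equation}\label{RH}
j_\pm\cos(\delta_\pm+\alpha)=m,\qquad j_\pm\sin(\delta_\pm+\alpha)=\rho_\pm t.
\end{equation}
The odd function $Y'$ has an even periodic primitive $Y$. We lift $p$ to $\R$ and pass to the variables $(p,y)$, $y=s+Y(p)$. In these variables $\eqref{Red}_1$ becomes
\begin{equation}\label{CR}
D_1\tau=\sigma D_2\delta,\quad D_2\tau=-\sigma D_1\delta,\qquad\text{where } D_1:=j\cos\delta\,\p_p,\quad D_2:=\p_y-j\sin\delta\,\p_p.
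\end{equation}
Using $j^2=\rho(e^{2\tau}-b(p))$ and $\p_y=D_2+\tan\delta\,D_1$, we get
\[
\p_y\log j=\frac{\tau_y}{\sigma}=\delta_y\tan\delta-\frac{j\delta_p}{\cos\delta},\qquad\text{that is,}\qquad \p_y\frac1{j\cos\delta}=\p_p\tan\delta.
\]
Thus the form $(j\cos\delta)^{-1}dp+\tan\delta\,dy$ is closed in each phase. By \eqref{RH}, its restriction to $y=Y(p)$ equals $m^{-1}\cos\alpha\,dp$ from both sides. Hence it is the differential of a Lipschitz function $h$ on $\R^2$ which is odd in $p$. Letting $y\to-\infty$, we see that the constant $h(p+2\pi,y)-h(p,y)$ equals $2\pi$. As $h_p$ lies between two positive constants, $(p,y)\mapsto(x,y):=(h(p,y),y)$ is a bi-Lipschitz homeomorphism of $\R^2$, and it is a diffeomorphism on each closed phase. The image $\Gamma$ of $\{s=0\}$ has the tangent vector $\be/m$. Therefore $\p_\be=m\p_p$, and one period of $\Gamma$ has length $2\pi/\mu$.

In the variables $(x,y)$ the vector fields $D_1$ and $D_2$ are $\p_x$ and $\p_y$. Define $\bu$ and $P$ by \eqref{phys}. Then $\rho\bu=(-p_y,p_x)$, so that $\dv\bu=0$. Together with \eqref{CR} this gives
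\[
\rho(\bu\cdot\nabla)\bu=\rho|\bu|^2(\delta_y,-\delta_x)=e^{2\tau}\nabla\tau=-\nabla P.
\]
The jump conditions follow from \eqref{RH} and the formula for $e^{2\tau_+}$. The conditions at infinity, with inflow speed $1$, follow from the definition of $\X$. Finally, $\eqref{Red}_3$ says that
\begin{equation}\label{LawS}
m=\mu-\lambda^{-1}\p_\be\xi.
\end{equation}
Multiplying lengths by $L/2\pi$, velocities by $V$, and the pressure by $V^2$ turns \eqref{LawS} into \eqref{Law}.
\end{proof}

From now on we keep the rescaled variables. We note for later use that $\rho|\bu|^2+2P=-b(p)$ and the Euler equations imply
\begin{equation}\label{vort}
\Delta p=-\rho\,b'(p)/2\qquad\text{in $\Omega_\pm$}.
\end{equation}

\section{A weak setting for the streamline formulation}\label{S:3}

Throughout this section $\nu$ is fixed. Our goal is to write \eqref{Red} in $\cO_\nu$ as a fixed point equation for a compact operator.\medskip

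\noindent{\bf Removing the jumps.}
Choose a smooth, odd, nondecreasing function $\Theta:\R\to(-\pi/2,\pi/2)$ which equals $\arcsin$ on $[-\cos\nu,\cos\nu]$ and whose derivative has compact support. Define $\Phi:\R^2\times\R\to\R^2$ by
\[
\Phi(\tau,\delta,\xi):=\big(\tau+a(\hat\beta),\ \delta-\chi(\hat\beta)\big),\qquad
\hat\beta:=\begin{cases}\delta+\xi&\text{for (C)},\\ \Theta(\xi e^{-\tau})&\text{for (S)}.\end{cases}
\]
The Jacobian matrix $\p_G\Phi$ is bounded and triangular. One of its diagonal entries is $1$. The other one is $1-\chi'(\hat\beta)\geq1/\theta$ for (C), by \eqref{chi}, and $1-a'(\hat\beta)\Theta'(\xi e^{-\tau})\xi e^{-\tau}\ge1$ for (S). Consequently, $\Phi(\cdot,\xi)$ is a diffeomorphism of $\R^2$ and
\begin{equation}\label{det}
\det\p_G\Phi\ge1/\theta.
\end{equation}
Given $\zeta\in{\rm C}_0^\infty(\R)$ with $\zeta(0)=1$, we set
\begin{equation}\label{W}
W=(W_1,W_2):=\begin{cases}\Phi\big(G,\zeta(s)\xi(p)\big)&\text{in $\Sigma_-$},\\ G&\text{in $\Sigma_+$}.\end{cases}
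\end{equation}
For $z\in\cO_\nu$, the conditions $\eqref{Red}_2$ hold exactly when $W$ is continuous across $s=0$. We next put $M:=A$ and $H:=0$ in $\Sigma_+$, and
\[
M:=(\Phi_{1,\tau}A+\Phi_{1,\delta}R)(\Phi_{2,\delta}I-\Phi_{2,\tau}RA)^{-1},\qquad H:=\Phi_{1,\xi}R-\Phi_{2,\xi}M\qquad\text{in $\Sigma_-$},
\]
where the partial derivatives of $\Phi$ are evaluated at $(G,\zeta\xi)$. These matrices involve no derivatives of $z$.

\begin{lemma}\label{L:glue}
There is $\vartheta\in(0,1)$ such that, for all $z\in\cO_\nu$, the matrix $M$ is well-defined and
\begin{equation}\label{ell}
Mw\cdot w\ge\vartheta|w|^2,\qquad |Mw|\le\vartheta^{-1}|w|,\qquad w\in\R^2.
\end{equation}
The number $\vartheta$ depends only on $\nu$ and on an upper bound for $\theta$. If $\xi\in{\rm C}^1(\T)$ and $\nabla G\in L_2(\Sigma_\pm)$, then $\eqref{Red}_1$ is equivalent to
\begin{equation}\label{Lin}
R\nabla W_1=M\nabla W_2+f
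\end{equation}
with $f=H\nabla(\zeta\xi)$.
\end{lemma}

\begin{proof}
Only $\Sigma_-$ needs attention. At a fixed point, regard $\nabla\tau$ and $\nabla\delta$ as arbitrary vectors and put $\bg_i:=\Phi_{i,\tau}\nabla\tau+\Phi_{i,\delta}\nabla\delta$. The map $(\nabla\tau,\nabla\delta)\mapsto(\bg_1,\bg_2)$ is an isomorphism of $\R^4$, and
\begin{equation}\label{Jac}
R\bg_1\cdot\bg_2=(\det\p_G\Phi)\,R\nabla\tau\cdot\nabla\delta.
\end{equation}
On the two-dimensional subspace $R\nabla\tau=A\nabla\delta$ we have
\[
R\bg_1=(\Phi_{1,\tau}A+\Phi_{1,\delta}R)\nabla\delta,\qquad \bg_2=(\Phi_{2,\delta}I-\Phi_{2,\tau}RA)\nabla\delta,
\]
and $R\bg_1\cdot\bg_2\ge|\nabla\delta|^2/C$ by \eqref{det} and \eqref{Jac}. Since $|\bg_i|\le C|\nabla\delta|$, the quantities $|\bg_2|$ and $|\nabla\delta|$ are comparable. Hence $M$ is well-defined, \eqref{ell} holds, and the subspace is mapped onto $\{R\bg_1=M\bg_2\}$. It remains to insert the chain rule $\bg_i=\nabla W_i-\Phi_{i,\xi}\nabla(\zeta\xi)$.
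\end{proof}

\noindent{\bf The linear problem.}
We say that $(M,f)$ has the \emph{correct parity} if $f_1$ and the diagonal entries of $M$ are even in $p$, while $f_2$ and the off-diagonal entries are odd. The pair in Lemma~\ref{L:glue} has this property. Let $L_{r,\gamma}$ be the space with norm $\|f\|_{r,\gamma}:=\|e^{\gamma|s|}f\|_{L_r(\Sigma)}$. We write ${\rm PC}^{k+\kappa}$ for the functions that have a finite ${\rm C}^{k+\kappa}$-norm in $\Sigma_-$ and in $\Sigma_+$.

\begin{lemma}\label{L:lin}
Given $\vartheta\in(0,1)$, there are $r>2$ and $\gamma,C>0$ such that the following holds with $\kappa:=1-2/r$. Let $M$ be measurable and satisfy \eqref{ell}, let $f\in L_{r,\gamma}$, and let $(M,f)$ have the correct parity. Then, up to a constant in $W_1$, equation \eqref{Lin} has exactly one solution in $\Sigma$ with $W_1$ even, $W_2$ odd, and $\nabla W\in L_2(\Sigma)$. It can be normalized by $W\to(a(0),0)$ as $s\to-\infty$, and then
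\begin{equation}\label{Mey}
\|\nabla W\|_{r,\gamma}+\|W-(a(0),0)\|_{{\rm C}^\kappa(\Sigma)}\le C\|f\|_{r,\gamma}.
\end{equation}
If in addition $M,f\in{\rm PC}^{k+\kappa}$ for some $k\geq0$, then $W\in{\rm PC}^{k+1+\kappa}$. In each case $W$ depends smoothly on $(M,f)$ in the respective norms.
\end{lemma}

\begin{proof}
We follow \cite{Me63}. Let $\Pi$ be the orthogonal projection of $L_2(\Sigma)^2$ onto the gradients of odd functions in $H^1(\Sigma)$. Its kernel consists of second derivatives of the Dirichlet Green function of the strip $(0,\pi)\times\R$, and these are $O(e^{-|s-s'|})$ for $|s-s'|\geq1$. Together with the local Calder\'on--Zygmund estimate, this shows that $\Pi$ is bounded on $L_{4,1/2}$. Its norm on $L_{2,0}$ is $1$. By interpolation with change of measure, there are $r>2$ and $\gamma>0$ such that its norm on $L_{r,\gamma}$ is less than $(1-\vartheta^4)^{-1/2}$.

For odd $W_2$, the equation $\dv(M\nabla W_2+f)=0$ is equivalent to
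\[
\nabla W_2=\Pi\big((I-\vartheta^3M)\nabla W_2-\vartheta^3f\big).
\]
By \eqref{ell} we have $|I-\vartheta^3M|\le(1-\vartheta^4)^{1/2}$. The right-hand side therefore defines a contraction in $L_2$ and also in $L_{r,\gamma}\subset L_2$. This yields existence, uniqueness, and the bound for $\nabla W_2$. The field $M\nabla W_2+f$ is divergence free and its second component is odd in $p$. Hence it equals $R\nabla W_1$ for an even function $W_1$ on $\Sigma$. Morrey's inequality on the sets $\T\times(s,s+1)$ shows that $W$ converges exponentially to constants at both ends, and it gives \eqref{Mey}.

The regularity claim is the Schauder estimate for divergence form equations whose coefficients and data are H\"older continuous on either side of a straight line. See \cite{Do12} for $k=0$; larger $k$ follow by taking difference quotients in $p$ and using the equation. Finally, $W\mapsto R\nabla W_1-M\nabla W_2$ is an isomorphism between the spaces in question which is affine in $M$, and inversion is smooth.
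\end{proof}

\begin{lemma}\label{L:flat}
If a solution $(\lambda,z)$ to \eqref{Red} has a straight front, then $z=z_0$.
\end{lemma}

\begin{proof}
Since $\alpha=0$, we have $\beta=\delta_-$. For either law, $(G,0)$ thus satisfies the first two lines of \eqref{Red} in the version (C). The corresponding $W$ solves \eqref{Lin} with $f=0$, so it is constant. Hence $G$ is the planar flow, and $\beta=\xi=0$.
\end{proof}

\noindent{\bf The fixed point equation.}
Given $(\lambda,z)\in\R\times\cO_\nu$, let
\[
\hat\xi(p):=\lambda\int_0^p\Big(\frac\mu m-1\Big)\,dp'.
\]
By the definition of $\mu$, this is an odd function in ${\rm C}^1(\T)$. Let $W$ be the normalized solution to \eqref{Lin} with $f=H\nabla(\zeta\hat\xi)$, where $M$ and $H$ are computed from $z$. Define $\hat G$ by $\hat G=W$ in $\Sigma_+$ and $\Phi(\hat G,\zeta\hat\xi)=W$ in $\Sigma_-$, and put
\[
\cK(\lambda,z):=(\hat G,\hat\xi)\in\X.
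\]
Clearly $\cK(\lambda,z_0)=\cK(0,z)=z_0$. Let $\X^0:=\X$. For $k\ge1$ let $\X^k$ be the space of all $z\in\X$ with $G\in{\rm PC}^{k-1+\kappa}$ and $\xi\in{\rm C}^{k-1+\kappa}(\T)$.

\begin{prop}\label{P:K}
The map $\cK:\R\times(\cO_\nu\cap\X^k)\to\X^{k+1}$ is smooth for each $k\ge0$. It sends bounded subsets of $\R\times\cO_\nu$ to relatively compact subsets of $\X$. A pair $(\lambda,z)\in(0,\infty)\times\cO_\nu$ is a solution to \eqref{Red} if and only if $z=\cK(\lambda,z)$.
\end{prop}

\begin{proof}
The coefficients $M$ and $H$ are smooth functions of $G$, $G_-$, $\xi$, and $\zeta$. The function $\hat\xi$ has one derivative more than $z$, and $f$ is supported in a fixed compact set. Smoothness thus follows from Lemma~\ref{L:lin}. For bounded $\lambda$, the functions $\hat\xi$ are bounded in ${\rm C}^1(\T)$. By \eqref{Mey}, the functions $W$ are then bounded in ${\rm C}^\kappa$ and converge at both ends at a uniform rate. Compactness is now a consequence of the Arzel\`a--Ascoli theorem. A fixed point lies in every $\X^k$, and it solves \eqref{Red} by Lemma~\ref{L:glue}. The converse follows from Lemma~\ref{L:glue} and the uniqueness in Lemma~\ref{L:lin}.
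\end{proof}

\section{Local bifurcation}\label{S:4}

We take $\nu$ so small that $z_0\in\cO_\nu$ and begin with the linearization at the planar flame.

\begin{lemma}\label{L:spec}
It holds that $\p_z\cK(\lambda,z_0)=\lambda\cL$ with a compact operator $\cL$. The nonzero eigenvalues of $\cL$ are $1/(n\lambda_*)$, $n\ge1$, and they are algebraically simple.
\end{lemma}

\begin{proof}
At $z_0$ we have $\nabla W=0$ and $\hat\xi=0$, so the variations of $M$ and $H$ do not contribute. The variation of $\mu/m$ is $\langle\tau_-\rangle-\tau_-$. Thus $\p_z\cK(\lambda,z_0)=\lambda\cL_2\cL_1$, where $\cL_1z:=\tau_-$ and $\cL_2$ is the following compact operator on even continuous functions $\varphi$. First, $\xi$ is the odd primitive of $\langle\varphi\rangle-\varphi$. Then $G$ solves the linearization of the first two lines of \eqref{Red}, namely
\[
R\nabla\tau=\nabla\delta\ \text{ in $\Sigma_-$},\qquad (1+2c)R\nabla\tau=\nabla\delta\ \text{ in $\Sigma_+$},\qquad \tau_+=\tau_-,\qquad\delta_+=\delta_--2c\beta,
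\]
with $\beta=\delta_-+\xi$ for (C) and $\beta=\xi$ for (S). For $\xi=c\lambda_*\sin np$ the solution is, for both laws,
\begin{equation}\label{mode}
G=\begin{cases}ce^{ns}(-\cos np,\ \sin np)&\text{in $\Sigma_-$},\\ -ce^{-ns}(\cos np,\ (1+2c)\sin np)&\text{in $\Sigma_+$},\end{cases}
\qquad\beta=(1+c)\sin np,\quad\alpha=\sin np.
\end{equation}
Hence $\cL_1\cL_2$ annihilates the constants and maps $\cos np$ to $(n\lambda_*)^{-1}\cos np$. The operators $\cL_1\cL_2$ and $\cL:=\cL_2\cL_1$ have the same nonzero eigenvalues, with the same algebraic multiplicities.
\end{proof}

Algebraic simplicity gives both the one-dimensional kernel and the transversality condition required in \cite[Theorem~1.7]{CR71}. Therefore, near each point $(n\lambda_*,z_0)$, the set $\cS$ is a smooth curve whose $z$-component is tangent to \eqref{mode}. By Proposition~\ref{P:K}, the curve is smooth with values in every $\R\times\X^k$.

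Let $n=1$. The fronts are then graphs $y=\eta(x)$, and we normalize $\eta$ to have mean zero. In view of \eqref{mode} we may use $\e:=-\pi^{-1}\int_\T\eta\cos x\,dx$ as the parameter. The shift $p\mapsto p+\pi$ maps solutions to solutions, preserves $\lambda$ and $\mu$, and reverses the sign of $\e$. By local uniqueness it exchanges $z(\e)$ and $z(-\e)$. In particular $\lambda$, $\mu$, and $L$ are even in $\e$.\medskip

\noindent{\bf Expansion of the flow.}
The Taylor coefficients are most easily found in the variables $(x,y)$. Write $p=x+\psi$ and set
\[
\Psi(x):=\psi(x,\eta(x)),\quad g:=\sqrt{1+\eta'^2},\quad \mathcal N\psi:=(\psi_y-\eta'\psi_x)|_{y=\eta},\quad E:=m^2+(1-2c)t^2.
\]
Since $1/\theta=1-2c$, the relations \eqref{RH} and \eqref{vort} become
\begin{equation}\label{Psi}
\begin{gathered}
\Delta\psi_-=0,\qquad\Delta\psi_+=F(x+\psi_+),\qquad F(x+\Psi)(1+\Psi')=-cE_x,\\
gm=1+\Psi',\qquad gt=\eta'-\mathcal N\psi_-,\qquad(1-2c)gt=\eta'-\mathcal N\psi_+.
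\end{gathered}
\end{equation}
In each phase, the map $(p,s)\mapsto(x,y-\eta(x))$ differs from the identity by a function that vanishes at $\e=0$ and is smooth in $\e$ in every uniform ${\rm C}^k$-norm. The same is true for its inverse. Hence $\psi_\pm$ have Taylor expansions in $\e$ with smooth bounded coefficients on $\{\pm y\ge0\}$, and we may expand \eqref{Psi} term by term.

The terms of order $\e$ contain only the first harmonic. By the shift symmetry, those of order $\e^2$ contain only even harmonics and those of order $\e^3$ only odd ones. We write $\doteq$ for equality up to $O(\e^4)$ and up to third and higher harmonics, which cannot influence the terms retained. By \eqref{mode} there are constants $N$, $\Psi_2$, and $\Psi_3$ with
\[
\eta\doteq-\e\cos x+N\e^2\cos2x,\qquad\Psi\doteq(-c\e+\Psi_3\e^3)\sin x+\Psi_2\e^2\sin2x.
\]

\begin{lemma}\label{L:exp}
For both laws,
\begin{align}
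\Psi_2&=cN-\frac{c^2}4-\frac{c^3}3-\frac{c^4}6,\label{Psi2}\\
\Psi_3&=\frac c4-\frac{c^2}4-\frac{c^3}3-\frac{c^4}3+\frac{c^5}2-\frac{c^6}9-\frac{2c^7}9-\Big(2c^2+\frac{4c^3}3-\frac{4c^4}3\Big)N.\label{Psi3}
\end{align}
\end{lemma}

\begin{proof}
In the fresh gas, $\psi_-\doteq(-c\e+A_3\e^3)e^y\sin x+A_2\e^2e^{2y}\sin2x$. Evaluation at $y=\eta$ gives $\Psi_2=A_2+c/2$ and $\Psi_3=A_3-A_2+cN/2-c/8$, and then
\[
gt\doteq\big((1+c)\e+t_3\e^3\big)\sin x+t_2\e^2\sin2x,\qquad t_2=-2(N+\Psi_2),\quad t_3=c\big(N+\tfrac14\big)-\Psi_3.
\]
From $E=g^{-2}\big((1+\Psi')^2+(1-2c)(gt)^2\big)$ we obtain
\begin{gather*}
E\doteq{\rm const}+(-2c\e+E_3\e^3)\cos x+E_2\e^2\cos2x,\\
E_2=4\Psi_2+2c^2+c^3,\qquad E_3=2\Psi_3-2(1-2c^2)\Psi_2+2c(1+2c)N+c/2.
\end{gather*}
A primitive of $F$, evaluated at $x+\Psi$, equals $-cE$. This determines
\begin{equation}\label{F}
\begin{gathered}
F(p)\doteq(-2c^2\e+F_3\e^3)\sin p+F_2\e^2\sin2p,\\
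F_2=8c\Psi_2+2c^3+2c^4,\qquad F_3=cE_3-c^2\Psi_2-c^4/4-cF_2/2.
\end{gathered}
\end{equation}

In the burnt gas, $\psi_+\doteq(\e\varphi_1+\e^3\varphi_3)\sin x+\e^2\varphi_2\sin2x$ with bounded functions $\varphi_i(y)$ that solve
\begin{gather*}
\varphi_1''-\varphi_1=-2c^2,\qquad\varphi_2''-4\varphi_2=F_2-c^2\varphi_1,\\
\varphi_3''-\varphi_3=S:=F_3-c^2\varphi_2+\tfrac34c^2\varphi_1^2-F_2\varphi_1.
\end{gather*}
The condition $\psi_+=\Psi$ on the front gives $\varphi_1=2c^2+Be^{-y}$ and $\varphi_2=k_0+k_1e^{-y}+k_2e^{-2y}$, where
\[
B=-c(1+2c),\qquad k_0=-2c\Psi_2-\frac{c^3}2,\qquad k_1=\frac{c^2B}3,\qquad k_2=\Psi_2-k_0-k_1-\frac B2.
\]
At order $\e^2$ the last equation of \eqref{Psi} reads
\[
(1-2c)t_2=-2N+k_1+2k_2+(B-c)/2,
\]
and this is \eqref{Psi2}. At order $\e^3$ the two boundary conditions for $\psi_+$ are, at $y=0$,
\[
\Psi_3=\varphi_3-\frac{\varphi_2'}2+B\Big(\frac N2+\frac18\Big),\qquad
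-(1-2c)t_3=\varphi_3'-\frac{\varphi_2''}2+\varphi_2-B\Big(\frac N2+\frac38\Big)-cN.
\]
Since $\varphi_3$ is bounded, $\varphi_3(0)+\varphi_3'(0)=-\int_0^\infty e^{-y}S\,dy$. Adding the two conditions, we arrive at
\begin{equation}\label{solv}
\Psi_3-(1-2c)t_3+\int_0^\infty e^{-y}S\,dy=k_0+k_1-\frac B4-cN.
\end{equation}
The integral equals
\begin{align*}
&F_3-c^2\Big(k_0+\frac{k_1}2+\frac{k_2}3\Big)+\frac{3c^2}4\Big(4c^4+2c^2B+\frac{B^2}3\Big)-F_2\Big(2c^2+\frac B2\Big)\\
&\quad=2c\Psi_3-\Big(2c+\frac{4c^2}3+\frac{8c^3}3\Big)\Psi_2+(2c^2+4c^3)N+\frac{c^2}2-\frac{c^3}6-\frac{c^4}3-\frac{19c^5}9-\frac{8c^6}9.
\end{align*}
Thus \eqref{solv} becomes
\[
2\Psi_3-\frac{4c^2(1+2c)}3\Psi_2+4c^2(1+c)N=\frac c2-\frac{c^2}2-\frac{2c^3}3-\frac{c^4}3+\frac{19c^5}9+\frac{8c^6}9.
\]
Inserting \eqref{Psi2}, we obtain \eqref{Psi3}.
\end{proof}

\noindent{\bf The direction of bifurcation.}
It remains to take the burning law into account.

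\begin{proof}[Proof of Theorem~\ref{T:1}]
The curve, property (i), and the evenness of $L$ and $V$ have been established above. Write $L/L_c=1+\Lambda\e^2+O(\e^4)$, with $\Lambda$ still to be identified. Since
\[
g\doteq1+\frac{\e^2}4-\frac{\e^2}4\cos2x-N\e^3\cos x,
\]
Proposition~\ref{P:1} gives $V=1/\mu=1+\e^2/4+O(\e^4)$. Integrating \eqref{LawS} along the front, we find
\begin{equation}\label{int}
\Psi+\frac\xi\lambda=\mu\int_0^xg\,dx'-x\doteq-\frac{\e^2}8\sin2x-N\e^3\sin x.
\end{equation}

For (C) we have $\xi=\arctan\eta'\doteq(\e-\e^3/4)\sin x-2N\e^2\sin2x$, and \eqref{period} yields $1/\lambda\doteq c\big(1-(\Lambda+\frac14)\e^2\big)$. Therefore \eqref{int} gives $\Psi_2=2cN-1/8$ at second order. In view of \eqref{Psi2}, the second and third orders lead to
\[
24cN=3-6c^2-8c^3-4c^4,\qquad c\Lambda=\Psi_3+N-\frac c2.
\]
For (S) we have $\xi=t\doteq gt-\frac38(1+c)\e^3\sin x$ and $1/\lambda\doteq\frac{c}{1+c}(1-\Lambda\e^2)$. Now $\Psi_2=-ct_2/(1+c)-1/8$, and
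\[
24c(1+c)N=3+3c-6c^2-2c^3+4c^4+4c^5,\qquad c\Lambda=\Psi_3+N+\frac{ct_3}{1+c}-\frac{3c}8.
\]
In both cases, substitution of \eqref{Psi3} results in \eqref{Lambda}. This proves (ii).

Let $Q$ denote the numerator in \eqref{Lambda}, so that $Q(0)=9$. For (C) we have $Q(1/2)=-33/4$ and $Q'\le c(-108+48c^2+240c^3+408c^4)<0$ on $(0,1/2]$. For (S) we have $Q(1/2)=-7/32$ and $Q''\le-54+360c^3<0$ on $[0,1/2]$. In both cases $Q$ has exactly one zero in $(0,1/2)$, and it changes sign there. The zeros are approximately $0.3618$ and $0.49727$. Since $\theta=1/(1-2c)$, this proves (iii).

If $\Lambda\ne0$, the minimal periods of the curved flames on the curve cover an interval $(L_1,L_2)$ with $0<L_1<L_2$. Each integer $n$ with $L/n\in(L_1,L_2)$ provides a curved flame of period $L$ and minimal period $L/n$. There are at least $L(1/L_1-1/L_2)-1$ such integers, and (iv) follows with $L_0:=2/(1/L_1-1/L_2)$.
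\end{proof}

\section{Global bifurcation}\label{S:5}

The main task of this section is to control the whole flow in terms of $d$. The difficulty is the lower bound for $\sigma$, that is, the exclusion of stagnation in the burnt gas. We first find a modulus of continuity for the pressure without using such a bound.\medskip

\noindent{\bf A priori bounds.}
In the rescaled variables we have $d=\min_\T\min\{m,\,j_-\cos\delta_-,\,j_+\cos\delta_+\}$.

\begin{lemma}\label{L:apriori}
Given $\theta>1$ and $d_0,\lambda_0>0$, there is $\nu>0$ such that every solution to \eqref{Red} with $d\ge d_0$ and $\lambda\le\lambda_0$ satisfies $z\in\cO_\nu$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $\theta$, $d_0$, and $\lambda_0$.\smallskip

\emph{Step 1: Pointwise bounds.} The momentum flux $(\rho uv,\rho v^2+P)$ is divergence free in $\Omega_\pm$, and its normal component is continuous across $\Gamma$. Put $w:=e^{\tau_\infty}$ and regard $U$ as a function of $p$. Comparing the fluxes at $y=\pm\infty$ and using Bernoulli's law, we get
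\[
1+w^2=2\langle U\rangle,\qquad U^2=\theta(w^2-b).
\]
As $b\geq0$, it follows that $1+w^2\le2\sqrt\theta\,w$. Hence $|\tau_\infty|\le\log(2\sqrt\theta)$ and
\[
2ce^{2\tau_-}\le b\le w^2\le4\theta.
\]
Since also $e^{\tau_-}\ge m\geq d_0$, the traces $\tau_\pm$ are bounded. By $\eqref{Red}_1$, both $\tau$ and $\delta$ solve homogeneous elliptic equations in divergence form in $\Sigma_\pm$, so they obey the maximum principle. Therefore $|\tau|\le C$ and $j\le e^\tau\le C$ everywhere. On the front, the bound $d\geq d_0$ now shows that $\cos\beta$, $\cos\delta_\pm$, and $\sigma_+$ are at least $1/C$. The maximum principle gives $\cos\delta\ge1/C$ everywhere. Finally, $|Y'|+|\xi|+|\xi'|\le C$. Only the lower bound for $\sigma$ in $\Sigma_+$ remains to be shown.\smallskip

\emph{Step 2: A modulus of continuity for the pressure.} Define $W$ by \eqref{W}, with $\Theta$ adapted to the bound for $\beta$ just found. In this step $W$ is viewed as a function of $(x,y)\in\R^2$, and all gradients refer to these variables. The function $W$ is locally Lipschitz continuous and $|W|\le C$. Moreover, $|\nabla p|+|\nabla s|\le C$. By \eqref{CR} we have $R\nabla\tau=\sigma\nabla\delta$. Since $\sigma\le1$, this implies $|\nabla\tau|^2\le R\nabla\tau\cdot\nabla\delta$ in $\Omega_+$. In $\Omega_-$, where $\sigma=1$, the relations \eqref{det} and \eqref{Jac} give $|\bg_1|^2+|\bg_2|^2\le CR\bg_1\cdot\bg_2$, while $|\nabla W_i-\bg_i|\le C$. Altogether,
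\begin{equation}\label{qc}
|\nabla W_1|^2\le C_1R\nabla W_1\cdot\nabla W_2+C\qquad\text{a.e. in $\R^2$},
\end{equation}
with a constant $C_1\geq1$. For each test function $\phi$,
\[
\int\phi^2R\nabla W_1\cdot\nabla W_2=-2\int\phi\,W_2\,R\nabla W_1\cdot\nabla\phi.
\]
Thus \eqref{qc} implies that $\int_D|\nabla W_1|^2\le C$ for every unit disc $D$.

Next, let $D_\varrho$ be a disc of radius $\varrho$ and let $k\ge k_*:=\max_{\p D_\varrho}W_1$. Put $w_k:=\max\{W_1-k,0\}$ in $D_\varrho$ and $\omega(k):=\int w_k$. For a.e.\ $k$ the set $\{w_k>0\}$ has measure $|\omega'(k)|$. Because $w_k$ vanishes on $\p D_\varrho$, we have $\int R\nabla w_k\cdot\nabla W_2=0$, and \eqref{qc} gives $\int|\nabla w_k|^2\le C|\omega'(k)|$. H\"older's inequality and the Sobolev inequality $\|w_k\|_2\le C\|\nabla w_k\|_1$ then yield $\omega\le C|\omega'|^{3/2}$. Consequently $\omega(k_*)\le C\varrho^3$, and $(\omega^{1/3})'\le-1/C$ as long as $\omega>0$. It follows that $W_1\le k_*+C\varrho$ in $D_\varrho$. The same argument applies to $-W$, so that
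\[
\osc_{D_\varrho}W_1\le\osc_{\p D_\varrho}W_1+C\varrho.
\]
By the energy bound and the Courant--Lebesgue lemma, for each $\varrho<1$ there is a concentric circle with radius in $(\varrho,\sqrt\varrho)$ on which $W_1$ oscillates by at most $C|\log\varrho|^{-1/2}$. Hence
\begin{equation}\label{mod}
\osc_{D_\varrho}W_1\le C|\log\varrho|^{-1/2},\qquad0<\varrho<1/2.
\end{equation}

\emph{Step 3: Regularity near the front.} The images of $(p,0)$ and $(p,s)$ in the $(x,y)$-plane are at distance at most $C|s|$, because $|\tan\delta|\le C$. Since $\sigma=1-b(p)e^{-2W_1}$ in $\Sigma_+$, Step 1 and \eqref{mod} provide $s_1>0$ such that $\sigma\ge1/C$ for $|s|\le s_1$. In this strip Lemma~\ref{L:glue} applies with controlled constants, and $|f|\le C$. By \eqref{Lin},
\[
\dv(M\nabla W_2+f)=0,\qquad\dv\big(R^\top M^{-1}(R\nabla W_1-f)\big)=0.
\]
The interior H\"older estimate \cite[Theorem~8.24]{GT01} bounds a H\"older norm of $W$ in a smaller strip. In view of $\eqref{Red}_3$, it also bounds a piecewise H\"older norm of $M$ and $f$. Two applications of the Schauder estimate recalled in Lemma~\ref{L:lin}, in shrinking strips, bound $G_-$ and $\xi$ in ${\rm C}^2(\T)$. In particular $|b''|\le C$.\smallskip

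\emph{Step 4: No stagnation.} By \eqref{vort}, the positive function $p_x=j\cos\delta$ solves
\[
\Delta p_x+\frac{b''(p)}{2\theta}\,p_x=0\qquad\text{in $\Omega_+$}.
\]
Every point with $s\ge s_1$ is the center of a disc of radius $s_1/C$ contained in $\Omega_+$. Starting from such a point, we move horizontally within $\{s\ge s_1\}$. Since $p$ increases by $2\pi$ over a period, after a distance of at most $2\pi$ we reach a point where $p_x=1$ or a point where $s=s_1$. In the second case $p_x\ge1/C$ by Step 3. Harnack's inequality \cite[Theorem~8.20]{GT01}, applied along this segment, gives $p_x\ge1/C$ at the starting point. Hence $\sigma\ge p_x^2e^{-2\tau}\ge1/C$ throughout $\Sigma_+$.
\end{proof}

\noindent{\bf The proofs of Theorems~\ref{T:2} and \ref{T:3}.}
For $n\ge1$, the continuous map
\[
S_n(\lambda,G,\xi):=\big(n\lambda,\ G(n\,\cdot,n\,\cdot),\ \xi(n\,\cdot)\big)
\]
sends $\cS$ into itself and multiplies $L$ by $n$. It regards a flame of period $L$ as one of period $nL$. By the local uniqueness in Section~\ref{S:4}, the set $\cS$ coincides near $(n\lambda_*,z_0)$ with the image under $S_n$ of the curve from Theorem~\ref{T:1}.

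\begin{proof}[Proof of Theorem~\ref{T:2}]
Assume that (i) fails, so that no curved flame in $\cC$ has $L=L_1$ for some $L_1>L_c$. We first claim that
\begin{equation}\label{Lbound}
L\le L_1\qquad\text{on $\cC$}.
\end{equation}
Otherwise the relatively open sets $\cC\cap\{L<L_1\}$ and $\cC\cap\{L>L_1\}$ are both nonempty. By connectedness, $\cC\cap\{L=L_1\}$ is nonempty too, and it can only consist of one point $(n\lambda_*,z_0)$. Near this point $\cC$ is a curve on which the period is $nL(\e)$. This function is continuous, even, and different from $L_1$ for $\e\ne0$. The punctured curve therefore lies in just one of the two open sets. Adding the point to that set, we obtain a separation of $\cC$, which is impossible.

Suppose now that $\inf_\cC d>0$. Since $\mu\ge\min m\ge d$, it follows from \eqref{period} and \eqref{Lbound} that $\lambda$ is bounded on $\cC$. By Lemma~\ref{L:apriori} we have $\cC\subset\R\times\cO_{2\nu}$ for some $\nu$. Hence $\cC$ has a bounded open neighborhood $\mathcal U$ whose closure lies in $\R\times\cO_\nu$.

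The operator $\cK$ is continuous and compact on $\overline{\mathcal U}$. It satisfies $\cK(\lambda,z)=z_0+\lambda\cL(z-z_0)+o(\|z-z_0\|)$ locally uniformly in $\lambda$, and $1/\lambda_*$ is an eigenvalue of $\cL$ of odd algebraic multiplicity. Under these assumptions, Rabinowitz's theorem \cite[Theorem~1.3 and Corollary~1.12]{Ra71} provides a continuum through $(\lambda_*,z_0)$, in the closure of the set of fixed points in $\overline{\mathcal U}$ with $z\ne z_0$, which meets $\p\mathcal U$ or contains a second point of the form $(\lambda,z_0)$. By Lemma~\ref{L:spec}, all its points of this form have $\lambda=n\lambda_*$ for some $n\geq1$. As $\cK(0,\cdot)=z_0$, the continuum does not meet $\{\lambda=0\}$. It is therefore contained in $\cS$, and hence in $\cC\subset\mathcal U$.

We conclude that $(n\lambda_*,z_0)\in\cC$ for some $n\ge2$. The connected set $S_n\cC\subset\cS$ also contains this point, so $S_n\cC\subset\cC$. But then $L$ is unbounded on $\cC$, contrary to \eqref{Lbound}. Thus (ii) holds.
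\end{proof}

For weak expansion, the second alternative is excluded in the relevant range of periods by the following estimate.

\begin{lemma}\label{L:weak}
Solutions to \eqref{Red} with $z\in\cO_{1/4}$ and $L\le2L_c$ satisfy $\|z-z_0\|_\X\to0$, uniformly, as $\theta\to1$.
\end{lemma}

\begin{proof}
Let $\theta\le2$. The constants below do not depend on $\theta$ or on $\ell$. In $\cO_{1/4}$ both $m$ and $\mu$ lie between two positive constants, and $|\xi|\le C$. Hence $\lambda\le C/c$ and $|\xi'|\le C/c$. The functions $a$ and $\chi$ and their derivatives are $O(c)$. Consequently $|H|\le Cc$ and $|W-G|\le Cc$, for any choice of the cutoff in \eqref{W}. We replace a fixed cutoff $\zeta$ by $\zeta(\cdot/c)$, which does not affect $\vartheta$. Then $|f|\le C$ and $f$ is supported in $\{|s|\le Cc\}$. From \eqref{Mey} we get
\[
\|G\|_\infty\le Cc+C\|f\|_{r,\gamma}\le Cc^{1/r}.
\]

It remains to estimate $\xi$. Being odd and periodic, it has a zero at which $\xi'\ge0$. At this point $\beta=o(1)$, and $\eqref{Red}_3$ shows that $\mu\ge m=1+o(1)$. At a maximum point of $|\xi|$ we have $\xi'=0$, and thus $e^{\tau_-}\cos\beta=\mu\ge1-o(1)$. Hence $\beta=o(1)$ at that point, and \eqref{front} yields $\|\xi\|_\infty=o(1)$ for both laws.
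\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
For $\theta\le2$ the set $\cO_{1/4}$ contains a closed ball $\mathcal B$ around $z_0$ whose radius does not depend on $\theta$. By Lemma~\ref{L:weak} there is $\theta_0\in(1,2]$ such that, for $\theta\le\theta_0$, all solutions with $z\in\cO_{1/4}$ and $L\le2L_c$ have $z\in\mathcal B$.

Let $\theta\le\theta_0$, and suppose that some $L_2>L_c$ is not the period of any curved flame. Choose an integer $n\ge1$ with $L_1:=L_2/n\in(L_c,2L_c]$. Then $L_1$ is not the period of a curved flame either. By Theorem~\ref{T:2} and \eqref{Lbound}, we have $\inf_\cC d=0$ and $L\le2L_c$ on $\cC$. The nonempty set
\[
\cC\cap(\R\times\cO_{1/4})=\cC\cap(\R\times\mathcal B)
\]
is therefore both open and closed in $\cC$, so it equals $\cC$. Since $d$ is bounded away from zero on $\cO_{1/4}$, we have reached a contradiction.
\end{proof}

\begin{thebibliography}{99}

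\bibitem{AAA25} {\sc S.~Aitzhan, B.~F. Akers, and D.~M. Ambrose}, {\em Coherent structures in flame fronts}, arXiv:2507.20918 (2025).

\bibitem{By98} {\sc V.~V. Bychkov}, {\em Nonlinear equation for a curved stationary flame and the flame velocity}, Phys. Fluids, 10 (1998), pp.~2091--2098.

\bibitem{Ch05} {\sc S.~Chen}, {\em Stability of transonic shock fronts in two-dimensional Euler systems}, Trans. Amer. Math. Soc., 357 (2005), pp.~287--308.

\bibitem{CR71} {\sc M.~G. Crandall and P.~H. Rabinowitz}, {\em Bifurcation from simple eigenvalues}, J. Functional Analysis, 8 (1971), pp.~321--340.

\bibitem{CM11} {\sc F.~Creta and M.~Matalon}, {\em Strain rate effects on the nonlinear development of hydrodynamically unstable flames}, Proc. Combust. Inst., 33 (2011), pp.~1087--1094.

\bibitem{Do12} {\sc H.~Dong}, {\em Gradient estimates for parabolic and elliptic systems from linear laminates}, Arch. Ration. Mech. Anal., 205 (2012), pp.~119--149.

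\bibitem{EKLM} {\sc J.~Escher, P.~Knopf, C.~Lienstromberg, and B.-V. Matioc}, {\em Stratified periodic water waves with singular density gradients}, Ann. Mat. Pura Appl., 199 (2020), pp.~1923--1959.

\bibitem{Fr90} {\sc M.~L. Frankel}, {\em An equation of surface dynamics modeling flame fronts as density discontinuities in potential flows}, Phys. Fluids A, 2 (1990), pp.~1879--1883.

\bibitem{GT01} {\sc D.~Gilbarg and N.~S. Trudinger}, {\em Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{HN19} {\sc F.~Hamel and N.~Nadirashvili}, {\em A Liouville theorem for the Euler equations in the plane}, Arch. Ration. Mech. Anal., 233 (2019), pp.~599--642.

\bibitem{Ka05} {\sc K.~A. Kazakov}, {\em On-shell description of stationary flames}, Phys. Fluids, 17 (2005), 032107.

\bibitem{KK17} {\sc K.~A. Kazakov and O.~G. Kharlanov}, {\em Numerical study of strongly-nonlinear regimes of steady premixed flame propagation. The effect of thermal gas expansion and finite-front-thickness effects}, arXiv:1708.09346 (2017).

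\bibitem{KL02} {\sc K.~A. Kazakov and M.~A. Liberman}, {\em Nonlinear equation for curved stationary flames}, Phys. Fluids, 14 (2002), pp.~1166--1181.

\bibitem{La44} {\sc L.~D. Landau}, {\em On the theory of slow combustion}, Acta Physicochim. URSS, 19 (1944), pp.~77--85.

\bibitem{Ma51} {\sc G.~H. Markstein}, {\em Experimental and theoretical studies of flame-front stability}, J. Aeronaut. Sci., 18 (1951), pp.~199--209.

\bibitem{MM82} {\sc M.~Matalon and B.~J. Matkowsky}, {\em Flames as gasdynamic discontinuities}, J. Fluid Mech., 124 (1982), pp.~239--259.

\bibitem{Me63} {\sc N.~G. Meyers}, {\em An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3), 17 (1963), pp.~189--206.

\bibitem{PC82} {\sc P.~Pelc\'e and P.~Clavin}, {\em Influence of hydrodynamics and diffusion upon the stability limits of laminar premixed flames}, J. Fluid Mech., 124 (1982), pp.~219--237.

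\bibitem{Ra71} {\sc P.~H. Rabinowitz}, {\em Some global results for nonlinear eigenvalue problems}, J. Functional Analysis, 7 (1971), pp.~487--513.

\bibitem{RM06} {\sc Y.~Rastigejev and M.~Matalon}, {\em Nonlinear evolution of hydrodynamically unstable premixed flames}, J. Fluid Mech., 554 (2006), pp.~371--392.

\bibitem{Si77} {\sc G.~I. Sivashinsky}, {\em Nonlinear analysis of hydrodynamic instability in laminar flames. I. Derivation of basic equations}, Acta Astronaut., 4 (1977), pp.~1177--1206.

\bibitem{SC87} {\sc G.~I. Sivashinsky and P.~Clavin}, {\em On the nonlinear theory of hydrodynamic instability in flames}, J. Physique, 48 (1987), pp.~193--198.

\bibitem{TFH85} {\sc O.~Thual, U.~Frisch, and M.~H\'enon}, {\em Application of pole decomposition to an equation governing the dynamics of wrinkled flame fronts}, J. Physique, 46 (1985), pp.~1485--1494.

\bibitem{VM00} {\sc D.~Vaynblat and M.~Matalon}, {\em Stability of pole solutions for planar propagating flames. I. Exact eigenvalues and eigenfunctions}, SIAM J. Appl. Math., 60 (2000), pp.~679--702.

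\bibitem{Ze66} {\sc Ya.~B. Zel'dovich}, {\em An effect which stabilizes the curved front of a laminar flame}, J. Appl. Mech. Tech. Phys., 7 (1966), pp.~68--69.

\end{thebibliography}
\end{document}
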